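\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Generalized Chazy equations of every level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maier showed that a quasi-modular Eisenstein series on $\Gamma_0(N)$, $N=2,3,4$, satisfies a generalized Chazy equation, of weight $12,20,12$ respectively. The minimal equation is studied here at every level $N$. It is shown to depend on exactly the radical $n$ of $N$, and to define a plane model of $X_0(n)$. Its weight is at most $8\psi(n)-12(2^{\omega(n)}-1)$, and its degree in the third derivative is at most $\psi(n)-2(2^{\omega(n)}-1)$, where $\psi(n)$ is the index of $\Gamma_0(n)$ and $\omega(n)$ is the number of prime factors. Both bounds are asymptotic equalities as $n\to\infty$. They are exact for every $N$ with at most one odd prime factor, and for a set of levels of density one. As byproducts, the levels with an equation of degree one or two are listed, as are those with a rational first-order system in three unknowns.
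\end{abstract}

\section{General introduction}

The Eisenstein series $E_2$, suitably scaled, is a solution of Chazy's third-order equation. The main theorem of Maier \cite[Thm.~2.3]{Maier} gives counterparts of this fact on the groups $\Gamma_0(N)$, $N=2,3,4$. On each of them a weight-$2$ quasi-modular form satisfies a \emph{generalized Chazy equation}, and also belongs to a first-order system with three independent unknowns. In this article we treat all levels $N$.

The related work known to us is of two kinds.
\begin{enumerate}
\item Explicit equations and systems have been obtained from Picard--Fuchs equations on curves of genus zero \cite{Ohyama}, chiefly for triangle groups. Besides \cite{Maier}, see Doran et al.~\cite{DGMS}, Ashok, Jatkar and Raman \cite{AJR}, and Nikdelan \cite{Nikdelan}. The group $\Gamma_0(N)$ is a triangle group only if $N\le4$.
\item For a general group, a third-order equation exists because any two automorphic functions are algebraically dependent \cite{Resnikoff}. Opanasenko and Ferapontov \cite{OF} write this equation in terms of differential invariants (cf.\ Clarkson and Olver \cite{CO}), and so attach a plane curve to each modular form.
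\end{enumerate}
Thus the existence of an equation at level $N$ is not new. What we determine is its curve, its weight and its degree. To our knowledge these have not been found before for an infinite family of essentially different levels.

The weight and degree turn out to be governed by the multiple zeros of one modular form of weight $4$. We control these zeros by two arithmetic methods. The first reduces a norm modulo $p$, as Ahlgren and Ono \cite{AO} did for Weierstrass points. The second bounds heights with modular units, as in the Runge method of Bilu and Parent \cite{BP}.

\section{Motivation and the main theorem}

Let $\HH=\{\Im\tau>0\}$ and $q=\exp(2\pi\ii\tau)$. A dot denotes $d/d\tau$ and a prime denotes $q\,d/dq$. Modular groups are regarded as subgroups of $PSL(2,\mathbf R)$. The first definition is Maier's.

\begin{definition}
For a holomorphic function $u$, put $u_4=\dot u-u^2$ and $u_{k+2}=\dot u_k-kuu_k$. Give $u_k$ weight $k$. A \emph{generalized Chazy equation} is an equation $\Pi(u_4,u_6,u_8)=0$, with $\Pi$ a nonzero weighted-homogeneous polynomial. Its \emph{weight} is that of $\Pi$. Its \emph{degree} is the degree of $\Pi$ in $u_8$, or equivalently in $\dddot u$.
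\end{definition}

\begin{definition}
For $N\ge1$, let $\mathscr C_N=\prod_{e\mid N}\eta(e\tau)^{2\mu(N/e)e/\varphi(N)}$, an eta product of weight $1$, and let
\[
u^{(N)}=\frac{\dot{\mathscr C}_N}{\mathscr C_N}
=\frac{2\pi\ii}{12\,\varphi(N)}\sum_{e\mid N}\mu(N/e)\,e^2E_2(e\tau).
\]
\end{definition}

For $N=1$ this is Chazy's solution. For $N=2,3,4$ it is the function $u$ of Maier's theorem, in signature $4,3,2$. The corresponding polynomials \cite{Maier} are
\begin{align*}
N&=1: && u_8+24u_4^2,\\
N&=2,4: && u_4u_8-u_6^2+8u_4^3,\\
N&=3: && u_4u_8^2-u_6^2u_8+24u_4^3u_8-15u_4^2u_6^2+144u_4^5.
\end{align*}
One would like to know how the weights $8,12,20$ continue, and whether levels other than $2$ and $4$ share an equation. Write $\rad N$ for the product of the primes dividing $N$. For squarefree $n$, put
\[
\psi(n)=\prod_{p\mid n}(p+1),\qquad s(n)=2^{\omega(n)}-1,
\]
\[
\overline w(n)=8\psi(n)-12s(n),\qquad \overline d(n)=\psi(n)-2s(n).
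\]

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $n=\rad N$. The generalized Chazy equations satisfied by $u^{(N)}$ are the homogeneous multiples of one irreducible polynomial $\Pi_N$. Let $w(N)$ and $d(N)$ be its weight and degree.
\begin{enumerate}
\item The curve $\Pi_N=0$ in the weighted projective plane is birational to $X_0(n)$. Two levels have proportional polynomials if and only if they have the same radical.
\item If $n>1$ and $p$ is its largest prime factor, then
\[
0\le\overline w(n)-w(N)\le\frac{16\,\psi(n)}{p+1},\qquad
0\le\overline d(n)-d(N)\le\frac{8\,\psi(n)}{3(p+1)}.
\]
Hence $w(N)\sim8\psi(n)$ and $d(N)\sim\psi(n)$ as $n\to\infty$.
\item If $N$ has at most one odd prime factor, then
\begin{equation}\label{eq:exact}
w(N)=\overline w(n),\qquad d(N)=\overline d(n).
\end{equation}
In particular, at level $p^a$, $a\ge1$, the weight is $8p-4$ and the degree is $p-1$.
\item The equalities \eqref{eq:exact} hold for all $N$ outside a set of natural density zero.
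\end{enumerate}
\end{theorem}

The first values are as follows. The first three columns agree with the polynomials above.
\[
\begin{array}{c|ccccccccc}
n&1&2&3&5&6&7&10&11&13\\ \hline
w&8&12&20&36&60&52&108&84&100\\
d&1&1&2&4&6&6&12&10&12
\end{array}
\]

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item One has $d(N)=1$ exactly when $n\le2$, and $d(N)=2$ exactly when $n=3$.
\item The function $u^{(N)}$ is a rational function of three meromorphic functions that satisfy an autonomous rational system $\dot f_i=R_i(f_1,f_2,f_3)$ if and only if $n\in\{1,2,3,5,6,7,10,13\}$.
\end{enumerate}
\end{corollary}

\begin{remark}
We expect \eqref{eq:exact} to hold for every $N$, but have not proved this. See \S\,\ref{sec:disc}.
\end{remark}

In \S\,\ref{sec:forms} we expand $u_4,u_6,u_8$ at the cusps. In \S\,\ref{sec:curve} we prove part~(1), and express $w$ and $d$ through the zeros of $u_4$. Parts (2) and (3) are proved in \S\,\ref{sec:modp}, and part~(4) in \S\,\ref{sec:heights}. Two counting lemmas are deferred to the Appendix.

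\section{Modular forms and their zeros}\label{sec:forms}

For a local biholomorphism $g$, put $u\star g=\dot g\,(u\circ g)+\ddot g/(2\dot g)$. Differentiation gives
\begin{equation}\label{eq:schwarz}
(u\star g)_4=\dot g^2\,(u_4\circ g)+\tfrac12\{g,\tau\},
\end{equation}
where $\{g,\tau\}$ is the Schwarzian derivative. If $g$ is a M\"obius map, it follows by induction that $(u\star g)_k=u_k|_kg$, where $f|_kg=\dot g^{k/2}(f\circ g)$. If $u=\dot f/(kf)$, then $u\star g$ is the same expression in $f|_kg$.

With $\lambda=N/n$ one has $u^{(N)}(\tau)=\lambda u^{(n)}(\lambda\tau)$. So $u^{(N)}$ and $u^{(n)}$ satisfy the same generalized Chazy equations, and we may work at the squarefree level $n$.

For $q$-expansions we use $U=u/2\pi\ii$ and $U_k=u_k/(2\pi\ii)^{k/2}$, so that
\[
U_4=U'-U^2,\qquad U_{k+2}=U_k'-kUU_k.
\]
The operation $\star$ is transferred to $U$. Let $P_e=eE_2(e\tau)/12$, so that $12P_e$ is the logarithmic derivative of $\Delta(e\tau)$. For $a,e\mid n$ let $a*e=ae/(a,e)^2$, and define
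\[
b_{n,e}=\frac{\mu(e)\,n}{e\,\varphi(n)},\qquad
U^{n,a}=\sum_{e\mid n}b_{n,e}P_{a*e},\qquad U^n=U^{n,1}.
\]
Then $\sum_eb_{n,e}=1$ and $U^{n,n}=u^{(n)}/2\pi\ii$. Each $U^{n,a}$ is fixed by $\Gamma_0(n)$ under $\star$.

The Atkin--Lehner involution $W_a$ takes $\Delta(e\tau)$ to a multiple of $\Delta((a*e)\tau)$. Hence $U^{n,a}=U^n\star W_a$. The $2^{\omega(n)}$ cusps are the points $W_a\infty$, and the expansion of $U_k^n$ at $W_a\infty$, in a local parameter, is the $q$-series $U_k^{n,a}$.

Let $B_p$ be the substitution $q\mapsto q^p$. Factoring the sum over $e$ gives
\begin{equation}\label{eq:cusp}
U^{n,a}=c_0+c_1G,\qquad
G=\prod_{p\mid a}(1-p^2B_p)\prod_{p\mid n/a}(1-B_p)\sum_{m\ge1}\sigma_1(m)q^m .
\end{equation}
Here $G\in q+q^2\ZZ[[q]]$ and $c_1=-2b_{n,a}$. Also $c_0=\psi(n)/12$ if $a=n$, and $c_0=0$ otherwise. Consequently $U^n_k$ is a holomorphic form of weight $k$ on $\Gamma_0(n)$, and
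\begin{equation}\label{eq:cuspvals}
(U_4^{n,a},U_6^{n,a},U_8^{n,a})=
\begin{cases}
(-c_0^2,\,4c_0^3,\,-24c_0^4)+O(q),&a=n,\\
(c_1q,\,c_1q,\,c_1q)+O(q^2),&a\ne n.
\end{cases}
\end{equation}

Let $\xi$ run over the zeros of $U_4^n$ in $\Gamma_0(n)\backslash\HH$. Let $m_\xi$ be the order of the zero as a function of $\tau$, and $\rho_\xi$ the order of the stabilizer. Put
\[
\varepsilon_i(n)=\sum_\xi\frac{\max(m_\xi-i,\,0)}{\rho_\xi},\qquad i=0,1,2.
\]
Applying $W_n$ shows that $u_4^{(n)}$ gives the same numbers. By \eqref{eq:cuspvals} and the valence formula,
\begin{equation}\label{eq:valence}
\varepsilon_0(n)=\psi(n)/3-s(n).
\end{equation}
At $\xi$ the form $U_6^n$ has order $m_\xi-1$. If $m_\xi\ge2$, the form $U^n_8$ has order $m_\xi-2$.

We regard a non-cuspidal point of $X_0(n)$ as a pair $(E,C)$, consisting of an elliptic curve and a cyclic subgroup of order $n$. The forms $U_k^n$ have rational $q$-expansions. So the points $\xi$ are algebraic, and Galois conjugation permutes them, preserving $m_\xi$.

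\begin{lemma}\label{lem:tate}
Suppose that $m_\xi\ge2$ and that $j(\xi)$ is not integral at some place above the prime $\ell$. Then
\[
m_\xi=2,\qquad \ell\mid\varphi(n),\qquad |\psi(n)/3-1|_\ell<1.
\]
\end{lemma}

\begin{proof}
Over $\overline\QQ_\ell$ the curve $E$ is a Tate curve. Apply $W_p$ for each $p\mid n$ with $C[p]\ne\mu_p$. This takes $\xi$ to a point $(\mathrm{Tate}(q),\mu_n)$ with $0<|q|_\ell<1$, at which a form is evaluated by summing its $q$-series. So for some $a$, the series $U=U^{n,a}$ satisfies $U_4=U_6=0$ at $q$. That is,
\[
U'=U^2,\qquad U''=2UU'.
\]
If $m_\xi\ge3$, then also $U_8=0$, which gives $U'''=3UU''$.

Read congruences modulo the maximal ideal. Each of $G/q$, $G'/q$, $G''/q$, $G'''/q$ is $\equiv1$. Hence $2U=U''/U'\equiv1$. If $m_\xi\ge3$, then also $3U\equiv1$, and $6U$ is congruent to both $3$ and $2$. So $m_\xi=2$.

Next, $4c_1G'=(2U)^2\equiv1$, whence $4c_1G\equiv1$ and $4c_0=4U-4c_1G\equiv1$. The last congruence forces $a=n$ and $\psi(n)/3\equiv1$. Finally $|c_1|_\ell\ge|4c_1|_\ell=|q|_\ell^{-1}>1$, so $\ell\mid\varphi(n)$.
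\end{proof}

\section{Proof of Theorem~\ref{thm:main}(1); the weight and degree}\label{sec:curve}

Let $u=u^{(n)}$, and put
\[
x=u_6^2/u_4^3,\qquad y=u_8/u_4^2,\qquad v=u_6/u_4.
\]
The invariants $x,y$ (cf.\ \cite{CO,OF}) are functions on $X_0(n)$. The function $x$ is finite at $\infty$ and has a pole at each zero of $u_4$, so it is nonconstant. The definitions give $u_4=v^2/x$ and the system
\begin{equation}\label{eq:system}
\dot x=(2y-3x)\,v,\qquad \dot v=2uv+(y/x-1)\,v^2,\qquad \dot u=u^2+v^2/x.
\end{equation}

Let $F(x,y)=0$ be the irreducible relation between $x$ and $y$. Let $\kappa$ be the maximum of $3i+2l$ over the monomials $x^iy^l$ of $F$. Then
\[
\Pi_n=u_4^\kappa\,F(u_6^2/u_4^3,\;u_8/u_4^2)
\]
is a polynomial of weight $4\kappa$, not divisible by $u_4$.

Any homogeneous polynomial has the form $u_6^iu_4^lF_1(x,y)$, with $i\in\{0,1\}$ and $F_1$ a polynomial. It vanishes on $u$ exactly when $F\mid F_1$, that is, when it is divisible by $\Pi_n$. Some irreducible factor of $\Pi_n$ vanishes on $u$, so $\Pi_n$ is irreducible. This proves the opening assertion of the theorem.

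\begin{lemma}\label{lem:rigid}
Let $\tilde u,\tilde x,\tilde y$ belong to a squarefree level $\tilde n$. Let $g$ be a biholomorphism between two domains in $\HH$ such that $x=\tilde x\circ g$ and $y=\tilde y\circ g$. Then $\tilde n=n$ and $g\in\Gamma_0(n)$.
\end{lemma}

\begin{proof}
By \eqref{eq:system}, $v=\dot g\,(\tilde v\circ g)$, and hence $u_4=\dot g^2(\tilde u_4\circ g)$. Since $4u=\dot u_4/u_4-v$, it follows that $u=\tilde u\star g$. By \eqref{eq:schwarz}, $g$ is a M\"obius map.

A nonconstant modular function has $\partial\HH$ as a natural boundary. The functions $x$ and $\tilde x\circ g$ agree on the connected set $\HH\cap g^{-1}\HH$. So neither of these two discs contains a boundary point of the other, and $g\HH=\HH$.

The stabilizer of $\tilde x$ in $PSL(2,\mathbf R)$ is discrete, so it contains $\Gamma_0(\tilde n)$ with finite index. It also contains $g\Gamma_0(n)g^{-1}$. Hence $g\infty$ is a cusp. The form $\tilde u_4$ does not vanish there, so by \eqref{eq:cuspvals} this cusp is equivalent to $\infty$.

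After multiplying $g$ by an element of $\Gamma_0(\tilde n)$, we may suppose that $g\tau=\alpha\tau+\beta$. Both $u$ and $\tilde u$ have least positive period $1$, so $\alpha=1$. Their series $G$ in \eqref{eq:cusp} therefore have coefficients of equal modulus. The coefficient of $q^p$ is $p+1-p^2$ if the prime $p$ divides the level, and $p+1$ otherwise. These never have equal modulus, so $\tilde n=n$. The coefficient of $q$ then gives $\beta\in\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Over a generic point of the curve $F=0$, the map $(x,y)$ from $\HH$ is a local isomorphism. So any two preimages of that point are related by a map $g$ as in the lemma, and are equivalent under $\Gamma_0(n)$. Thus $(x,y)$ is birational on $X_0(n)$. If two squarefree levels have the same $F$, the same argument produces a $g$ between them, and the levels are equal.
\end{proof}

\begin{proposition}\label{prop:formulas}
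One has $w(n)=\overline w(n)-12\,\varepsilon_2(n)$ and $d(n)=\overline d(n)-2\,\varepsilon_1(n)$.
\end{proposition}

\begin{proof}
By birationality, $d(n)$ is the degree of $x$ on $X_0(n)$. This function has a simple pole at each of $s=s(n)$ cusps, and a pole of order $m_\xi+2$ in $\tau$ at each zero of $u_4$. So by \eqref{eq:valence},
\begin{equation}\label{eq:degx}
d(n)=s+\sum_\xi\frac{m_\xi+2}{\rho_\xi}=s+3\varepsilon_0-2\varepsilon_1=\psi(n)-2s-2\varepsilon_1 .
\end{equation}

Neither $x$ nor $y$ is identically zero, so $F(t_1^3,t_2^2)=0$ is a reduced plane curve of degree $\kappa$ that contains neither axis. For generic $\alpha,\beta$, the sextic $\alpha t_1^6+\beta t_2^6=1$ meets it in $6\kappa$ distinct points. These are finite, lie off the axes, and lie above smooth points of $F=0$. The map $(t_1,t_2)\mapsto(t_1^3,t_2^2)$ is six-to-one off the axes. Hence $\alpha x^2+\beta y^3$ has degree $\kappa$ on $X_0(n)$.

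This function has a triple pole at each of the $s$ cusps. At a zero of $u_4$, its pole has order $6$ if $m_\xi=1$, and order $3m_\xi+6$ if $m_\xi\ge2$. Therefore
\[
\kappa=3s+6\varepsilon_0-3\varepsilon_2=2\psi(n)-3s-3\varepsilon_2,
\]
and $w(n)=4\kappa$.
\end{proof}

So \eqref{eq:exact} holds if and only if all zeros of $U_4^n$ in $\HH$ are simple.

\section{Proof of Theorem~\ref{thm:main}(2,3); reduction modulo $p$}\label{sec:modp}

Let $n=Mp$, where $p\ge5$ is the largest prime factor of $n$. Then $p\nmid6M\varphi(n)$.

\begin{proposition}\label{prop:modp}
\begin{enumerate}
\item One has $\varepsilon_1(n)\le\frac43\psi(M)$. If $M\le2$, then $\varepsilon_1(n)=0$.
\item Let $(E,C_M)$ be a point of $X_0(M)$ with $j(E)$ an algebraic integer. Then $U_4^n$ vanishes at $(E,C_M+C_p)$ for at most $4\psi(M)+2$ of the $p+1$ subgroups $C_p$ of order $p$.
\end{enumerate}
\end{proposition}

We first fix the setting. Let $R$ be the ring of integers of the maximal unramified extension $\QQ_p^{\rm nr}$. Let $X$ be the modular curve of $\Gamma(3M)$, which is smooth and proper over $R$. Let $X'$ be the curve of $\Gamma(3M)\cap\Gamma_0(p)$ over $\QQ_p^{\rm nr}$. Away from the cusps, both are fine moduli spaces.

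The group $\mathcal G=\Gamma_0(M)/\Gamma(3M)$ acts on $X$ and $X'$, with generic quotients $X_0(M)$ and $X_0(n)$. Since $p\ge5$, the stabilizer of a non-cuspidal point of the special fibre has order at most $3$. A nonzero form of weight $k$ has $k|\mathcal G|\psi(M)/12$ zeros on either fibre of $X$.

The following facts are standard \cite{Katz73,Katz77,SD}.
\begin{itemize}
\item A form with $p$-integral $q$-expansion is defined over $R$. Its reduction is determined by its weight and its reduced $q$-expansion.
\item The reduction $H$ of $E_{p-1}$ has $q$-expansion $1$. Its zeros are the supersingular points, and they are simple.
\item The reduction of $E_{p+1}$ has the $q$-expansion of $E_2$, and has no zero in common with $H$.
\item The operator $q\,d/dq$ is induced by a derivation $\theta$ on forms mod $p$. It raises weights by $p+1$ and lowers orders of vanishing by at most $1$.
\end{itemize}

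\begin{proof}[Proof of Proposition~\ref{prop:modp}]
\emph{The norm.} Put $A=U^M$, a series with $p$-integral coefficients. Then
\[
U^n=\frac{p}{p-1}\bigl[A(q)-A(q^p)\bigr],\qquad
U^{n,p}=\frac{p^2A(q^p)-A(q)}{p-1}.
\]
Hence $-U_4^n/p\equiv A'$ and $U_4^{n,p}\equiv A_4$ modulo $p$.

The cosets of $\Gamma_0(n)$ in $\Gamma_0(M)$ are represented by the identity and the maps $\tau\mapsto W_p((\tau+i)/p)$, $0\le i<p$. So up to a constant, the norm of $U_4^n$ to level $M$ is
\[
\mathcal N=-\frac1p\,U_4^n(\tau)\prod_{i=0}^{p-1}U_4^{n,p}\Bigl(\frac{\tau+i}{p}\Bigr).
\]
It has weight $4p+4$ and a rational, $p$-integral expansion. The $p$th roots of unity reduce to $1$, so $\mathcal N\equiv A'\,A_4(q^{1/p})^p\equiv A'A_4$.

The difference $A-P_1$ is a modular form of weight $2$. Define forms mod $p$ by
\[
\hat A=E_{p+1}/12+H\,(A-P_1),\qquad \Theta=\hat A^2+H^2A_4 .
\]
They have weights $p+1$ and $2p+2$, and expansions $A$ and $A'$. Comparing weights gives
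\begin{equation}\label{eq:norm}
\mathcal N\equiv H^2A_4\Theta .
\end{equation}

Put $K=A_6^2+16A_4^3$, of weight $12$. If $M=1$, then $A_4=-E_4/144$ and $K=-\Delta/108$. If $M>1$, then $A'$ and $A_4$ begin with $c_1q$ and $K$ begins with $c_1^2q^2$, where $c_1=-2M/\varphi(M)$ is a unit at $p$. So $A_4$, $\Theta$ and $K$ are nonzero mod $p$.

\emph{Local counts.} Let $\zz$ be a point of the special fibre of $X$. Consider the zeros of $U_4^n$ on $X'$ whose images in $X$ reduce to $\zz$. Let $r_\zz$ be their number with multiplicity, and $\epsilon_\zz$ the sum of their multiplicities diminished by one each. By \eqref{eq:norm}, $r_\zz=\ord_\zz(H^2A_4\Theta)$. We claim that
\begin{equation}\label{eq:local}
r_\zz\le\ord_\zz(A_4K)+2,\qquad \epsilon_\zz\le\ord_\zz(A_4K).
\end{equation}

Suppose first that $H(\zz)\ne0$. Since $A_4=A'-A^2$ and $A_6=A''-6AA'+4A^3$, the form $K$ lies in the ideal $(A',A'')$ of $\ZZ[A,A',A'']$. Replacing $A,A',A''$ by $\hat A,\Theta,\theta\Theta$ puts $H^6K$ in the ideal $(\Theta,\theta\Theta)$. So $\ord_\zz\Theta\le\ord_\zz K+1$, and $r_\zz\le\ord_\zz(A_4K)+1$. This gives both inequalities.

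Now let $\zz$ be supersingular. Then $\Theta(\zz)\ne0$, so $r_\zz=\ord_\zz A_4+2$. It remains to show that at least two distinct zeros lie above $\zz$.

The set of these zeros is Galois-stable over $\QQ_p^{\rm nr}$. If it were a single point, that point would be rational. It would give an elliptic curve over $R$ with supersingular reduction and a Galois-stable subgroup of order $p$. But the formal group has height $2$ and $R$ is unramified. So the nonzero $p$-torsion points are the roots of an Eisenstein polynomial of degree $p^2-1$, and are permuted transitively (cf.\ \cite[\S\,1.11]{Serre}). This contradiction proves \eqref{eq:local}.

\emph{The general bounds.} The form $A_4K$ has $\frac43|\mathcal G|\psi(M)$ zeros on the special fibre, and $|\mathcal G|\,\varepsilon_1(n)\le\sum_\zz\epsilon_\zz$. So \eqref{eq:local} gives $\varepsilon_1(n)\le\frac43\psi(M)$.

The $\mathcal G$-orbit of a non-cuspidal $\zz$ has at least $|\mathcal G|/3$ points. Hence $\ord_\zz(A_4K)\le4\psi(M)$, and $r_\zz\le4\psi(M)+2$. A point as in part~(2), lifted to $X$, reduces to such a $\zz$. Its $p+1$ subgroups give distinct points of $X'$. This proves part~(2).

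\emph{The cases $M\le2$.} By Lemma~\ref{lem:tate}, a multiple zero in $\HH$ has $j$-invariant integral at $p$. By \eqref{eq:local}, it lies above a non-cuspidal zero $\zz$ of $A_4K$.

Let $M=2$. By \eqref{eq:cuspvals}, $A_4$ vanishes at $\infty$, and $K$ vanishes doubly at $\infty$ and also at $0$. The valence formula then gives
\[
A_4=-4\,\eta(2\tau)^{16}/\eta(\tau)^8,\qquad K=16\,\Delta(2\tau).
\]
These have no non-cuspidal zeros mod $p$, so there is no multiple zero.

Let $M=1$. Then $|\mathcal G|=12$, and $\zz$ is one of the four zeros of $E_4$ on $X$. Its orbit has at least four points, so $\zz$ is a simple zero with stabilizer of order $3$. By \eqref{eq:local}, $r_\zz\le3$.

The stabilizer permutes the zeros above $\zz$. A multiple zero that is moved has three images, which contribute at least $6$ to $r_\zz$. One that is fixed comes from a cubic elliptic point. There a form of weight $4$ has order $\equiv1\pmod3$, so it contributes at least $4$. Both cases are impossible.
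\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2,3)]
For $n=1,2,3,6$, Eq.~\eqref{eq:valence} gives $\varepsilon_0=\frac13,0,\frac13,1$. As $\Gamma_0(6)$ has no elliptic points, every zero is simple in these four cases. For any other $n$, combine Propositions \ref{prop:formulas} and \ref{prop:modp}(1), using $\varepsilon_2\le\varepsilon_1$ and $\psi(M)=\psi(n)/(p+1)$. The asymptotic statement follows because $p\to\infty$ and $s(n)/\psi(n)\to0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \eqref{eq:degx}, $d(n)\ge s+\varepsilon_0=\psi(n)/3$. So $d(n)\le2$ forces $n\in\{1,2,3,5\}$, where the degrees are $1,1,2,4$. This proves part~(1).

For part~(2) we may rescale $\tau$ and take $N=n$. The listed values are the squarefree $n$ for which $X_0(n)$ has genus zero. For these, $x$ and $y$ are rational in a Hauptmodul $t$, and \eqref{eq:system} is a rational system for $t,v,u$.

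Conversely, suppose that a system exists. The field $\CC(f_1,f_2,f_3)$ is closed under differentiation, so it contains $x,y,\dot x,\ddot x$. By Mahler's theorem \cite{Mahler}, a nonconstant modular function and its first two derivatives are algebraically independent. So the field is purely transcendental. It contains the function field $\CC(x,y)$ of $X_0(n)$, which then has genus zero by L\"uroth's theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(4); heights of zeros}\label{sec:heights}

If there is a large gap among the prime factors of $n$, then $U^n$ is close on average to $U^M$, where $M$ is the product of the primes below the gap. The next proposition turns this approximation into exact vanishing.

\subsection{Descent to a lower level}

\begin{proposition}\label{prop:descent}
For each $B>0$ there is a $z_0(B)\ge1$ with the following property. Let $n$ be squarefree with $\sum_{p\mid n}p^{-1/2}\le B$. Let $z\ge z_0(B)$, let $M$ be the product of the primes $p\le z$ dividing $n$, and suppose that $M\le z^{1/40}$. Let $\xi$ be a zero of $U_4^n$ with $j(\xi)$ an algebraic integer. Then the image of $\xi$ in $X_0(M)$ is a zero of $U_4^M$ of order at least $\min(m_\xi,3)$.
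\end{proposition}

\begin{proof}
Write $\langle\,\cdot\,\rangle$ for the mean over the Galois conjugates of $\xi$. For $f$ of weight $k$, put $\|f\|=(\Im\tau)^{k/2}|f|$. Let
\[
\Lambda=-\log\|\Delta\|,\qquad \Lambda_e(\tau)=\Lambda(e\tau),\qquad h=\langle\Lambda\rangle .
\]
The product formula for $\Delta$ shows that $\Lambda\ge1$, and that $\Lambda\gg\Im\tau$ on the standard fundamental domain of $\Gamma(1)$.

\emph{Step 1: integrality.} Let $f$ be a modular function on $\Gamma_0(n)$, holomorphic on $\HH$ and with rational $q$-expansion. Suppose that every $f\circ\gamma$, $\gamma\in\Gamma(1)$, has algebraic integers as Fourier coefficients. Taking symmetric functions of the $f\circ\gamma$ shows that $f$ is integral over $\ZZ[j]$. Hence
\begin{equation}\label{eq:liouville}
f(\xi)=0\quad\text{or}\quad\langle\log|f|\rangle\ge0 .
\end{equation}

For $\gamma\in\Gamma(1)$ there are integers $\alpha\mid e$ and $\beta$ with
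\begin{equation}\label{eq:slash}
\Delta(e\tau)|_{12}\gamma=(\alpha/e)^{12}\,\Delta\bigl(\alpha(\alpha\tau+\beta)/e\bigr).
\end{equation}
So \eqref{eq:liouville} applies to $\Delta(\tau)/\Delta(e\tau)$ and to $e^{12}\Delta(e\tau)/\Delta(\tau)$. This gives
\begin{equation}\label{eq:iso}
|\langle\Lambda_e\rangle-h|\le6\log e\qquad(e\mid n).
\end{equation}

\emph{Step 2: approximation.} In this step $z\ge1$ is arbitrary, $M$ is the product of the primes $p\le z$ dividing $n$, and no bound on $M$ is assumed. Put $b_{M,e}=0$ if $e\nmid M$, and let
\[
T_1=\sum_{e\mid n}|b_{n,e}-b_{M,e}|\,\Lambda_e,\qquad
T_2=\sum_{e\mid n}\bigl(|b_{n,e}|+|b_{M,e}|\bigr)\Lambda_e\ \ge1 .
\]
The hypothesis on $n$ gives
\[
\sum_{e\mid n}e^{-1/2}\ll_B1,\qquad \frac n{\varphi(n)}\ll_B1,\qquad
0\le\frac n{\varphi(n)}-\frac M{\varphi(M)}\ll_Bz^{-1/2}.
\]
By \eqref{eq:iso}, $\langle\Lambda_e\rangle\ll he^{1/4}$. Every divisor of $n$ that does not divide $M$ exceeds $z$. It follows that
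\[
\langle T_1\rangle\ll_Bhz^{-1/4},\qquad\langle T_2\rangle\ll_Bh .
\]

Let $U^*=U-1/(4\pi\Im\tau)$, and let $\partial f=f'-kf/(4\pi\Im\tau)$ be the Maass derivative in weight $k$. Then
\[
U_4=\partial U^*-(U^*)^2,\qquad U_{k+2}=\partial U_k-kU^*U_k .
\]
So for $k=4,6,8$, the form $U_k$ is a fixed polynomial of weight $k$ and degree at most $k/2$ in the $\partial^iU^*$, $0\le i\le3$.

The function $\|\partial^iP_1^*\|$ is $\Gamma(1)$-invariant, and is $O(\Im\tau)$ on the fundamental domain. Hence $\|\partial^iP_e^*\|\ll\Lambda_e$. Since $(U^n)^*=\sum_e b_{n,e}P_e^*$, and likewise for $M$, we obtain
\[
\|U_k^n-U_k^M\|\ll T_1T_2^{k/2-1}.
\]
If $U_k^n(\xi)=0$, H\"older's inequality now gives
\begin{equation}\label{eq:small}
\bigl\langle\|U_k^M\|^{2/k}\bigr\rangle\ll\langle T_1\rangle^{2/k}\langle T_2\rangle^{1-2/k}\ll_Bh\,z^{-1/(2k)} .
\end{equation}

\emph{Step 3: the height is bounded.} For each squarefree $M$ there is a constant $C_M$ such that, on all of $\HH$,
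\begin{equation}\label{eq:runge}
\sum_{e\mid M}b_{M,e}\Lambda_e\le24\pi\,\|U_4^M\|^{1/2}+C_M .
\end{equation}
Indeed, both sides are continuous and $\Gamma_0(M)$-invariant, so it suffices to examine the cusps. After applying $W_a$, the left side is
\[
\sum_eb_{M,e}\Lambda_{a*e}=24\pi c_0\Im\tau-6\log\Im\tau+O_M(1)\qquad(\Im\tau\to\infty),
\]
where $c_0$ is the constant term of $U^{M,a}$. By \eqref{eq:cuspvals}, $\|U_4^{M,a}\|^{1/2}=c_0\Im\tau+o(1)$. This proves \eqref{eq:runge}.

Average \eqref{eq:runge} over the conjugates of $\xi$. By \eqref{eq:iso}, the identity $\sum_eb_{M,e}=1$, and \eqref{eq:small} with $k=4$,
\[
h\le O_B(hz^{-1/8})+O_M(1).
\]
Choose $z$, depending only on $B$, so that the first term is at most $h/2$. Only finitely many $M$ can occur for this $z$. Thus $h\ll_B1$.

\emph{Step 4: exact vanishing.} Return to the $z$ and $M$ of the proposition. Let $k\in\{4,6,8\}$ be such that $U_k^n(\xi)=0$, and put $\nu=12M\varphi(M)$.

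By \eqref{eq:slash}, $\nu\,(U^M\star\gamma)$ is a series in $q^{1/M}$ with algebraic integer coefficients, for every $\gamma\in\Gamma(1)$. By the recursion for $U_k$, so is $\nu^{k/2}U_k^M|_k\gamma$. Therefore \eqref{eq:liouville} applies to
\[
f=\bigl(\nu^{k/2}U_k^M\bigr)^{12}/\Delta^k,\qquad |f|=\nu^{6k}\,\|U_k^M\|^{12}\exp(k\Lambda).
\]
If $f(\xi)\ne0$, then concavity of the logarithm, \eqref{eq:small} and Step~3 give
\[
0\le6k\log\nu+6k\log\bigl\langle\|U_k^M\|^{2/k}\bigr\rangle+kh
\le96\log M-3\log z+O_B(1).
\]
As $M\le z^{1/40}$, this is false once $z\ge z_0(B)$. So $U_k^M(\xi)=0$.

Finally, $U_4$ vanishes to order at least $i$ exactly when $U_4,\dots,U_{2i+2}$ all vanish. The proposition follows.
\end{proof}

\subsection{Almost all levels}

We use two counting lemmas, which are proved in the Appendix.

\begin{lemma}\label{lem:gcd}
For all $N$ outside a set of density zero, the radical $n$ satisfies $18\mid\psi(n)$, and no prime $\ell\ge5$ divides both $\varphi(n)$ and $\psi(n)-3$.
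\end{lemma}

\begin{lemma}\label{lem:gap}
Let an integer $Q\ge1$ and reals $z_0,\delta>0$ be given. There is a $z_*$ such that every $N$ outside a set of density at most $\delta$ has the following property. For some $z\in[z_0,z_*]$, the product of the primes $\le z$ dividing $N$ equals $Mp$, where $p$ is prime and
\[
p\equiv-1\pmod Q,\qquad p>6M^4,\qquad Mp\le z^{1/40}.
\]
\end{lemma}

We also use Serre's theorem \cite[\S\S\,4.2, 4.5]{Serre}. Let $E$ be an elliptic curve over a number field, and let $p$ be sufficiently large. If $E$ has no complex multiplication, the Galois image on $E[p]$ is $GL(2,\mathbf F_p)$. If $E$ has complex multiplication by a field with ring of integers $\mathcal O$, the image contains the Cartan subgroup $(\mathcal O/p)^\times$. So the action on the subgroups of order $p$ is transitive, provided in the second case that $p$ is inert.

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
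Fix $\delta>0$ and put $B=1/\delta$. The mean of $\sum_{p\mid N}p^{-1/2}$ over $N\le X$ is at most $\sum_pp^{-3/2}<1$. So this sum is at most $B$ outside a set of upper density at most $\delta$. Discard that set, and the exceptional set of Lemma~\ref{lem:gcd}.

Suppose that $U_4^n$ has a multiple zero $\xi=(E,C)$, where $n=\rad N$. By Lemmas \ref{lem:tate} and \ref{lem:gcd}, $j(E)$ is an algebraic integer. (For $\ell=2,3$, note that $\psi(n)/3-1$ is prime to $6$.)

Apply Lemma~\ref{lem:gap} with $Q=1$ and $z_0=z_0(B)$, and discard its exceptional set. By Proposition~\ref{prop:descent}, $j(E)$ is the $j$-invariant of a zero of some $U_4^{M_1}$ with $M_1\le z_*$. Thus $j(E)$ lies in a finite set $\mathcal J$ that depends only on $\delta$.

For each element of $\mathcal J$, fix a curve over a number field with that $j$-invariant. Let $Q$ be a large multiple of the discriminants of all the CM fields that occur. A prime $p\equiv-1\pmod Q$ is then large, and inert in each of these fields. By Serre's theorem, for each of the fixed curves, Galois permutes the subgroups of order $p$ transitively.

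Apply Lemma~\ref{lem:gap} again, with this $Q$, and discard its exceptional set. By Proposition~\ref{prop:descent}, $U_4^{Mp}$ vanishes at $(E,C[M]+C[p])$, with $M,p$ as in the lemma. We may take $E$ to be one of the fixed curves.

The stabilizer of $C[M]$ has index at most $\psi(M)$ in the Galois group. So the orbit of $C[p]$ under this stabilizer has size at least
\[
\frac{p+1}{\psi(M)}>6\psi(M)\ge4\psi(M)+2,
\]
since $p>6M^4\ge6\psi(M)^2$. Every subgroup in the orbit gives a zero of $U_4^{Mp}$. This contradicts Proposition~\ref{prop:modp}(2).

Hence $\varepsilon_1(n)=\varepsilon_2(n)=0$ outside a set of upper density at most $3\delta$. As $\delta$ is arbitrary, Proposition~\ref{prop:formulas} completes the proof.
\end{proof}

\subsection{Discussion}\label{sec:disc}

The statement one would most like is \eqref{eq:exact} for every $N$. By Proposition~\ref{prop:formulas}, it is equivalent to the simplicity of all zeros of $u_4^{(N)}$ in $\HH$. This remains open. For the weight, and for a bounded number of prime factors, it reduces to finitely many levels.

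\begin{proposition}
For each $k$ there is a constant $C(k)$ with the following property. If $n$ is squarefree with at most $k$ prime factors and $w(n)\ne\overline w(n)$, then $w(M)\ne\overline w(M)$ for some divisor $M\le C(k)$ of $n$. In particular, $w(n)=\overline w(n)$ for all but finitely many $n$ with two prime factors.
\end{proposition}

\begin{proof}
Let $M$ be the least divisor of $n$ with $\varepsilon_2(M)>0$, and let $p_1<\dots<p_i$ be its primes. By Lemma~\ref{lem:tate}, a zero of order at least $3$ has integral $j$-invariant. Suppose that for some $0\le l<i$,
\[
p_{l+1}>z:=\max\bigl(z_0(k),\,(p_1\cdots p_l)^{40}\bigr).
\]
Then Proposition~\ref{prop:descent} gives $\varepsilon_2(p_1\cdots p_l)>0$, contrary to minimality. So $p_1,\dots,p_i$ are successively bounded in terms of $k$. By Theorem~\ref{thm:main}(3), $M$ is neither $1$ nor a prime. Hence $M=n$ when $k=2$.
\end{proof}

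The two methods stop at different points. Reduction modulo $p$ does not exclude multiple zeros above the zeros of $A_4K$, and these account for the error terms in Theorem~\ref{thm:main}(2). The descent needs a gap among the prime factors of $n$. For the product of the first $k$ primes there is no such gap, and for large $k$ the bounds of part~(2) are the best that we can prove.

\appendix
\section{Appendix: Two counting lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:gcd}]
The argument follows the pattern of Erd\H os's treatment of $(N,\varphi(N))$ \cite{Erdos}. Let $N\le X$ and $Y=\log\log X$.

We begin with small moduli. Uniformly for $m\ge3$, the sum of $1/p$ over the primes $p\le X$ with $p\equiv-1\pmod m$ is $Y/\varphi(m)+O(1)$ \cite{Norton}. By Brun's upper bound sieve, $O(X\exp(-Y/\varphi(m)))$ of the $N$ have no such prime factor. For all other $N$ one has $m\mid\psi(n)$. Summing over $m=18$ and the primes $5\le m\le Y/\log^2Y$ gives $o(X)$. This settles the condition modulo $18$, and all $\ell\le Y/\log^2Y$.

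Now fix a small $\beta>0$. By the Tur\'an--Kubilius inequality, all but $O(X/\log(1/\beta))$ of the $N$ have at least two prime factors above $X^\beta$. Only $o(X)$ of the $N$ are divisible by the square of such a prime. Discard both sets.

Write $N=kr$, where $r>X^\beta$ is a prime not dividing $k$. For given $k$ and $\ell\ge5$, the congruence
\[
\psi(n)=(r+1)\,\psi(\rad k)\equiv3\pmod\ell
\]
confines $r$ to at most one residue class. If $\ell\le X^{\beta/2}$, the Brun--Titchmarsh inequality bounds the number of such $r\le X/k$ by $O_\beta(X/(k\ell\log X))$. If $\ell>X^{\beta/2}$, that number is trivially at most $2X^{1-\beta/2}/k$.

For $Y/\log^2Y<\ell\le Y$, summing over $k$ gives $O_\beta(X/\ell)$. The sum of $1/\ell$ over the primes in this range is $o(1)$.

For $\ell>Y$ we use the condition $\ell\mid\varphi(n)$. It provides a prime $p\mid N$ with $p\equiv1\pmod\ell$. Choose $r\ne p$, so that $p\mid k$. The sum of $1/k$ over the multiples $k\le X$ of $p$ is $O((\log X)/p)$. By Brun--Titchmarsh again, the sum of $1/p$ over these primes is $O(Y/\ell)$. So the number of such $N$ is
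\[
\ll_\beta\sum_{\substack{Y<\ell\le X\\ \ell\text{ prime}}}\frac{XY}{\ell}\Bigl(\frac1\ell+X^{-\beta/2}\log X\Bigr)=o(X).
\]
Letting $\beta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Starting from $z_0$, choose successively large numbers $t_i$ with $t_i>z_{i-1}$ and $t_i\ge\prod_{\ell\le z_{i-1}}\ell$, and put $z_i=t_i^{1000}$. Here $\ell$ runs over primes. Consider two conditions on $N$.
\begin{itemize}
\item[(a)] Its prime factors in $(z_{i-1},t_i]$ have product at most $t_i^3$.
\item[(b)] It has exactly one prime factor $p$ in $(t_i,z_i]$, and this satisfies $t_i^{17}<p\le t_i^{21}$ and $p\equiv-1\pmod Q$.
\end{itemize}

The logarithm of the product in (a) has mean at most $\log t_i+O(1)$. So by Markov's inequality, (a) has density at least $\frac12$. By Mertens' theorems, the density of (b) tends to $\log(21/17)/(1000\,\varphi(Q))>0$ as $t_i\to\infty$.

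These conditions, for $i=1,2,\dots$, involve disjoint finite sets of primes, so they are independent. Hence there is an $I$ such that, outside a set of density at most $\delta$, both hold for some $i\le I$.

For that $i$, take $z=z_i$. Then $M\le t_i^4$. Therefore $p>t_i^{17}>6M^4$ and $Mp\le t_i^{25}=z^{1/40}$. Take $z_*=z_I$.
\end{proof}

\end{document}
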